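\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\SG{{\mathfrak S}}
\def\Sym{{\bf Sym}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\def\J{{\mathcal J}}
\def\OO{{\mathcal O}}
\def\tG{\widetilde{\mathcal G}}
\def\Pol{{\mathsf P}}
\def\<{\langle}
\def\>{\rangle}
\def\ch{\operatorname{ch}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{tr}}

\title[Higher order peak algebras and matrix factorizations]{The higher order peak algebras and matrix factorizations over affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

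\begin{document}

\begin{abstract}
For $N\ge2$ and $q\in\C$, we consider the graded singularity categories of the power sums $x_1^N+\cdots+x_n^N$ over the polynomial affine Hecke algebras of type $A$. We compute their Grothendieck ring, with the shift of grading specialized to a primitive $N$th root of unity. At $q=0$ it is the graded dual of the peak algebra of order $N$, and the characteristics of matrix factorizations span that peak algebra. This answers a question of Krob and Thibon. At $q=1$ we obtain an analogue of order $N$ of Schur's theory of spin characters, in which Hall-Littlewood functions at roots of unity replace the $Q$-functions.
\end{abstract}

\maketitle

\section{Introduction}

The transformation $\theta_t\colon f(X)\mapsto f((1-t)X)$ of symmetric functions degenerates when $t$ is a root of unity. At $t=-1$ its image is spanned by Schur's $Q$-functions, which encode the spin characters of symmetric groups. The same transformation, applied to noncommutative symmetric functions and to quasi-symmetric functions, produces the peak algebra and Stembridge's dual algebra \cite{NCSF2,St}. Bergeron, Hivert and Thibon \cite{BHT} proved that these are the Grothendieck rings of Olshanski's Hecke-Clifford algebras \cite{Ol} at $q=0$.

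The combinatorial half of this picture extends to a primitive $N$th root of unity $\zeta$. The $Q$-functions become the Hall-Littlewood functions $Q_\lambda(X;\zeta)$, whose study goes back to Morris \cite{Mo}. The peak algebra becomes the higher order peak algebra $\Sym(N)$ of Krob and Thibon \cite{KT}. Its internal product was analysed in \cite{ANT,NST}, and its dual is the algebra of extended peaks of Grinberg and Vassilieva \cite{GV}. Krob and Thibon observed that the commutative image of $\Sym(N)$ is the Grothendieck ring of the Hecke algebras $H_n(\zeta)$, and asked for an interpretation of $\Sym(N)$ itself in this context. To our knowledge, none has been given for any $N\ge3$.

One first needs a substitute for the Clifford algebra. Clifford modules correspond to matrix factorizations of a quadratic form \cite{BEH}, and matrix factorizations make sense in any degree. We shall factor
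$$W=x_1^N+\cdots+x_n^N,$$
regarded as a central element of the polynomial part $A_n(q)$ of the affine Hecke algebra. This gives a tower of triangulated categories $\D_n$, with induction and restriction functors.

Our main result (Theorem~\ref{main}) computes the Grothendieck Hopf algebra of this tower, with the shift of grading acting by $\zeta$, for all $N$ and all $q$. It is the image under $\theta_\zeta$ of the Grothendieck ring of the algebras $H_n(q)$. At $q=\zeta$ it is the ring pointed out by Krob and Thibon, and at $q=0$ it is the dual of $\Sym(N)$. The role of projective modules is played by the matrix factorizations, whose characteristics at $q=0$ span $\Sym(N)$ (Theorem~\ref{mf}). All Grothendieck groups are taken with complex coefficients; we do not determine their integral forms.

Section 2 recalls the necessary facts on the $(1-t)$-transform, and Section 3 introduces the categories. In Section 4 we construct families of modules which account for all the simple $A_n(q)$-modules fixed by $x_i\mapsto\zeta x_i$. This requires a classification of the simple modules at $q=0$. The main theorems are proved in Section 5. In Section 6 we compare the case $N=2$ with \cite{BHT}, and we decompose $\D_n$ at $q=1$ into pieces indexed by the $N$-regular partitions.

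\section{The $(1-t)$-transform at a root of unity}

We fix $N\ge2$ and a primitive $N$th root of unity $\zeta$.

\subsection{Higher order peak algebras}

Let $\Sym$ be the Hopf algebra of noncommutative symmetric functions, freely generated by the $S_n$, and let $\sigma_z=\sum_n S_nz^n$. Its graded dual $QSym$ contains the algebra $Sym$ of symmetric functions. We index the fundamental basis $F_D$ of $QSym_n$ by the subsets $D\subseteq[1,n-1]$.

The $(1-t)$-transform \cite{NCSF2} is a Hopf endomorphism $\theta_t$ of $\Sym$. It is invertible over $\C[[t]]$, and is determined by either of the formulas
\begin{equation}\label{theta}
\theta_t(\sigma_z)=\sigma_{tz}^{-1}\sigma_z,\qquad
\theta_t^{-1}(\sigma_z)=\cdots\sigma_{t^2z}\,\sigma_{tz}\,\sigma_z .
\end{equation}
We also write $\theta_t$ for its adjoint on $QSym$, which sends $p_k$ to $(1-t^k)p_k$. The {\sl peak algebra of order $N$} is $\Sym(N)=\theta_\zeta(\Sym)$. By \cite{KT},
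\begin{equation}\label{hilb}
\sum_{n\ge0}\dim\Sym_n(N)\,z^n=\frac{1-z^N}{1-z-\cdots-z^N}.
\end{equation}
Its graded dual is $QSym/\ker\theta_\zeta\simeq\theta_\zeta(QSym)$.

Call $D\subseteq[1,n-1]$ {\sl admissible} if $D\cup\{0\}$ does not contain $N$ consecutive integers. These are the extended peak sets of \cite{GV}, and the usual peak sets when $N=2$. Their complements are the descent sets of the compositions with first part at most $N-1$ and other parts at most $N$. Hence they are also counted by Eq.~(\ref{hilb}).

\subsection{Grothendieck rings of Hecke algebras}

Let $q\in\C$, and let $H_n=H_n(q)$ be the Hecke algebra of $\SG_n$, with $(T_i-q)(T_i+1)=0$. Let ${\bf 1}_n$ be the module $T_i\mapsto q$. Under induction and restriction,
$$\G=\bigoplus_n\C\otimes G_0(H_n),\qquad \K=\bigoplus_n\C\otimes K_0(H_n)$$
are dual Hopf algebras. The simple modules are self-dual for the anti-involution fixing the $T_i$. Thus the pairing can be written
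$$\<P,M\>=\dim\Hom_{H_n}(P,M)=\dim P^{\rm op}\otimes_{H_n}M,$$
where $P^{\rm op}$ is $P$ made into a right module by this anti-involution.

For $q=0$ we have $\G=QSym$ and $\K=\Sym$ \cite{NCSF4}. Here $F_D$ is the class of the one-dimensional module $\C_D$ on which $T_i$ acts by $-1$ for $i\in D$ and by $0$ otherwise. The module ${\bf 1}_n$ is projective, with class $S_n$.

For $q\ne0$ the decomposition map $Sym\to\G$, $h_n\mapsto[{\bf 1}_n]$, is onto. Its kernel is generated by $p_e,p_{2e},\ldots$ if $q$ has finite order $e\ge2$, and is zero otherwise \cite{LLT2,Ar}. In all cases, therefore, $\theta_t$ acts on $\G$, and by adjunction on $\K$.

\section{Singularity categories of affine Hecke algebras}

\subsection{The polynomial affine Hecke algebra}

Let $\Pol_n=\C[x_1,\ldots,x_n]$ and $\Lambda_n=\Pol_n^{\SG_n}$. The algebra $A_n=A_n(q)$ is generated by $H_n$ and $\Pol_n$, where $T_i$ commutes with $x_j$ for $j\ne i,i+1$, and
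\begin{equation}\label{cross}
T_ix_i=x_{i+1}(T_i+1-q),\qquad x_iT_i=(T_i+1-q)x_{i+1}.
\end{equation}
It is graded by $\deg x_i=1$, $\deg T_i=0$, and has an anti-involution fixing the generators. It acts on $\Pol_n$ by the Demazure-Lusztig operators
\begin{equation}\label{DL}
T_i=q+(x_{i+1}-qx_i)\partial_i,\qquad \partial_i=\frac1{x_i-x_{i+1}}(1-s_i).
\end{equation}
Each $T_w$ acts as a nonzero rational function times $w$, plus shorter terms. Hence, for every $q$, this representation is faithful, and both $(x^\alpha T_w)$ and $(T_wx^\alpha)$ are bases of $A_n$. The algebra $A_n$ is finite over its central subalgebra $\Lambda_n$.

All modules will be finitely generated. An $H_n$-module is regarded as a graded $A_n$-module, concentrated in degree $0$ and killed by the $x_i$. We write $M\<1\>$ for $M$ with its degrees raised by one, and we set
$$[M]_t=\sum_d t^d[M_d]\in\G((t)).$$

\begin{lemma}\label{eta}
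For an $H_n$-module $V$, we have $[A_n\otimes_{H_n}V]_t=\theta_t^{-1}[V]$. If $V$ is projective, this also holds in $\K[[t]]$.
\end{lemma}

\begin{proof}
The homogeneous components of $A_n$ are free over $H_n$ on both sides, so the left-hand side defines operators $\eta$ on $\G[[t]]$ and $\K[[t]]$. The anti-involution shows that they are adjoint. They are multiplicative because $A_{m+n}=H_{m+n}\otimes_{H_m\otimes H_n}(A_m\otimes A_n)$.

Filter $A_n\otimes_{H_n}{\bf 1}_n=\Pol_n$ by the dominance order on sorted exponents. We have $T_ix^\alpha=qx^\alpha$ if $\alpha_i=\alpha_{i+1}$, and $T_ix^\alpha\equiv x^{s_i\alpha}$ modulo lower terms if $\alpha_i>\alpha_{i+1}$. So the layer of a partition $\lambda$ is a quotient of the permutation module attached to the stabilizer of $\lambda$, and it has the same dimension. Its class is $\cdots[{\bf 1}_{m_2}][{\bf 1}_{m_1}][{\bf 1}_{m_0}]$, where $m_j$ is the multiplicity of $j$ in $\lambda$.

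By Eq.~(\ref{theta}), $\eta$ and $\theta_t^{-1}$ agree on the $[{\bf 1}_n]$. For $q\ne0$ these classes generate $\G$. For $q=0$ they generate $\K$, and the computation is valid in $\K$ because the layers are projective. In both cases the other half follows by adjunction.
\end{proof}

\subsection{The categories $\D_n$}

Let $W=x_1^N+\cdots+x_n^N$ and $B_n=A_n/(W)$. In the bounded derived category of graded $B_n$-modules, let $\mathcal N$ be the thick subcategory generated by the modules $L/WL$, where $L$ is a graded $A_n$-module on which $W$ is injective. We define
$$\D_n=D^b({\rm gr}\,B_n)/\mathcal N,\qquad
\tG_n=\C\otimes_{\Z[t^{\pm1}]}K_0(\D_n),\qquad \tG=\bigoplus_{n\ge0}\tG_n,$$
where $t$ acts by $\<1\>$ on $K_0(\D_n)$ and by $\zeta$ on $\C$.

This is a graded noncommutative form of the relative singularity category of Efimov and Positselski \cite{EP}. If $A_n$ has finite global dimension, for example at $q=1$, then $\mathcal N$ consists of the perfect complexes (for $n\ge1$) and we recover the usual graded singularity category \cite{Or}.

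The same definitions apply to $A_m\otimes A_n\subseteq A_{m+n}$, and give a space $\tG_{m,n}$. Induction, restriction, and outer tensor product by a module killed by $W$ are exact, and they preserve the modules of the form $L/WL$. Therefore $\tG$ is an algebra, with restriction maps $\tG_{m+n}\to\tG_{m,n}$. Regarding $H_n$-modules as $B_n$-modules gives an algebra morphism
$$\varphi\colon\G\longrightarrow\tG$$
which commutes with restriction. If $M$ is finite dimensional, its class in $\tG$ is $\varphi([M]_\zeta)$.

\subsection{The Frobenius characteristic}

For a graded $A_n$-module $M$, the $H_n$-modules $\Tor_i^{A_n}(H_n,M)=\Tor_i^{\Pol_n}(\C,M)$ are finite dimensional, and zero for $i>n$. So we can define a Laurent polynomial
$$\ch_t(M)=\sum_i(-1)^i\,[\Tor_i^{A_n}(H_n,M)]_t .$$

\begin{proposition}\label{char}
We have $\ch_t(M)=\theta_t[M]_t$. Setting $t=\zeta$ gives a well-defined linear map $\ch\colon\tG\to\G$, and $\ch\circ\,\varphi=\theta_\zeta$.
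\end{proposition}

\begin{proof}
We drop the index $n$. The difference $\ch_t(M)-\theta_t[M]_t$ is additive in $M$. It is divisible by $t^d$ if $M$ starts in degree $d$, and it vanishes on the modules $A\otimes_HV$ by Lemma~\ref{eta}. The kernel and cokernel of $A\otimes_HM_d\to M$ start in higher degrees. By iteration, the difference is divisible by every power of $t$, and so it is zero.

It remains to see that $\ch_\zeta$ vanishes on $\mathcal N$. The complexes $M$ such that $H\otimes^{\bf L}_BM$ is bounded form a thick subcategory. It contains $\mathcal N$, since $H\otimes_B^{\bf L}(L/WL)=H\otimes_A^{\bf L}L$. For a free $B$-module $F$, the only nonzero $\Tor^A_i(H,F)$ are $H\otimes_BF$ for $i=0$ and $H\otimes_BF\<N\>$ for $i=1$, naturally in $F$. Resolving $M\in\mathcal N$ by free $B$-modules, we find that $\ch_t(M)$ is $1-t^N$ times the Euler characteristic of $H\otimes_B^{\bf L}M$. The latter is a Laurent polynomial, so $\ch_\zeta(M)=0$.
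\end{proof}

\section{Families of modules}

\subsection{Families and stable modules}

A {\sl family} for $A_n$ consists of a polynomial ring $R=\C[z_1,\ldots,z_s]$, whose variables have positive degrees divisible by $N$, and a graded $A_n\otimes R$-module $L$, free of finite rank over $R$. We require that $\Lambda_n$ act through a finite graded homomorphism $\Lambda_n\to R$. The image $w$ of $W$ is then a linear form in the variables of degree $N$.

\begin{lemma}\label{linear}
Let $F$ be a graded $R/(w)$-module. In $\tG_n$, the class of $L\otimes_RF$ is zero if $w\ne0$, and is a multiple of $[L]$ if $w=0$.
\end{lemma}

\begin{proof}
The ring $R/(w)$ is a polynomial ring, so $F$ has a finite graded free resolution over it. Hence the class is a multiple of $[L/WL]$.
\end{proof}

Let $K$ be the algebraic closure of a finitely generated extension of $\C$. As a field it is isomorphic to $\C$, so results on complex representations apply over $K$. Let $\Gamma_n(K)$ be the complexified Grothendieck group of finite dimensional $\Z/N$-graded $A_n\otimes K$-modules, with the shift set equal to $\zeta$. The fibres $L(a)$ of a family, for $a\in K^s$, define elements of $\Gamma_n(K)$.

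Let $\gamma$ be the automorphism $x_i\mapsto\zeta x_i$, $T_i\mapsto T_i$. We also let $\gamma$ act on graded modules, by $\zeta^d$ in degree $d$. A simple $A_n\otimes K$-module is {\sl stable} if it is isomorphic to its twist by $\gamma$.

By Clifford theory for a cyclic group, a stable simple module has a $\Z/N$-grading, unique up to shift. Every other graded simple module is isomorphic to a nontrivial shift of itself, and has no stable constituent. This has three consequences.
\begin{itemize}
\item The stable simple modules $S$, each with a chosen grading, form a basis of $\Gamma_n(K)$. The coefficient of $S$ in $[M]$ is a sum of $[M:S]$ roots of unity.
\item The class $[M]$ is determined by the traces $\tr(c\gamma\,|\,M)$, $c\in A_n$.
\item The corresponding group for $A_m\otimes A_n$ is $\Gamma_m(K)\otimes\Gamma_n(K)$.
\end{itemize}

We now construct, for every $q$, {\sl standard} families whose fibres span $\Gamma_n(K)$.

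\subsection{Simple modules at $q=0$}

Let $q=0$. Choose $Z\subseteq[1,n]$, and call its maximal intervals {\sl windows}. Let $m_1,\ldots,m_r$ be their lengths. Choose also a set $D$ of indices $i\in[1,n-1]$ such that $i,i+1\notin Z$. There is a homomorphism
$$\rho_{Z,D}\colon A_n\longrightarrow A_{m_1}\otimes\cdots\otimes A_{m_r}$$
which sends the generators lying in a window to the corresponding generators, and the other $x_j$ to $0$. Each remaining $T_i$ is sent to $-1$ if $i\in D$ or if a window starts at $i+1$, and to $0$ otherwise. Indeed, for such an $i$ both sides of each relation (\ref{cross}) become zero. The braid relations hold because $c^2=-c$ and $T^2=-T$ imply $cTc=TcT$ for a scalar $c$.

\begin{proposition}\label{simple0}
Every simple $A_n(0)\otimes K$-module is the pullback by some $\rho_{Z,D}$ of a tensor product of fibres $\Pol_{m_k}\otimes_{\Lambda_{m_k}}K$, taken at points where $e_{m_k}\ne0$.
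\end{proposition}

\begin{proof}
We extend scalars to $K$. Let $S$ be simple. Its central character $\mathfrak m\subset\Lambda_n$ corresponds to a multiset of $n$ scalars. Let $m$ be the number of nonzero ones. For each $m$-subset $Z$ of $[1,n]$, put
$$v_Z(x^\alpha)=2\sum_{j\notin Z}\alpha_j+\sum_{j\in Z}j=2|\alpha|-\sum_{j\in Z}\beta_j,
\qquad \beta_j=2\alpha_j-j.$$
Let $I_d$ be the ideal of $\Pol_n$ spanned by the monomials with $v_Z\ge d$ for all $Z$. Let $I_{d,Z}\subseteq I_d$ be spanned by those for which moreover $v_Z>d$. Then $I_0=\Pol_n$ and $I_{d+1}=\bigcap_ZI_{d,Z}$.

These ideals are $A_n$-submodules. To see this, let $x^{\alpha'}\ne x^\alpha$ occur in $T_ix^\alpha=x_{i+1}\partial_ix^\alpha$. If $\alpha_i>\alpha_{i+1}$, then $\alpha'_i<\alpha_i$ and $\alpha'_{i+1}\le\alpha_i$. If $\alpha_i<\alpha_{i+1}$, then $\alpha'_i,\alpha'_{i+1}<\alpha_{i+1}$. In both cases $\beta'_i,\beta'_{i+1}<\max(\beta_i,\beta_{i+1})$. So
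$$v_Z(x^{\alpha'})>\min\big(v_Z(x^\alpha),v_{s_iZ}(x^\alpha)\big)$$
if $Z$ contains exactly one of $i,i+1$, and $v_Z(x^{\alpha'})=v_Z(x^\alpha)$ otherwise. This proves the claim.

Since $\Pol_n$ is faithful and finite over $\Lambda_n$, the module $A_n$ embeds in a finite sum of copies of $\Pol_n$. Hence $S$ is a subquotient of $\Pol_n$, and, by the Artin-Rees lemma, of some $\Pol_n/\mathfrak m^l\Pol_n$. In each local factor of this ring, the $x_j$ with $j\notin Z$ are nilpotent for some $m$-subset $Z$. So the image of $I_d$ is zero for large $d$, and $S$ is a subquotient of some $I_d/I_{d,Z}$.

It follows that $x_jS=0$ for $j\notin Z$. As $e_m$ acts by a nonzero scalar, the $x_j$ with $j\in Z$ are invertible on $S$. Eq.~(\ref{cross}) now forces $T_i=0$ if a window ends at $i$, and $T_i=-1$ if a window starts at $i+1$. Thus $S$ is a tensor product of simple $0$-Hecke modules for the gaps, which are one-dimensional, and of simple $A_{m_k}[e_{m_k}^{-1}]$-modules for the windows. The latter algebra contains $\partial_i=x_{i+1}^{-1}T_i$. It is therefore the matrix algebra $\End_{\Lambda_{m_k}}(\Pol_{m_k})[e_{m_k}^{-1}]$, whose simple modules are the stated fibres.
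\end{proof}

The standard families at $q=0$ are defined as follows. Take $Z$ with all window lengths divisible by $N$, let
$$R=\bigotimes_k\Lambda_{m_k}/(e_j: N\nmid j),$$
and let $L$ be the pullback by $\rho_{Z,D}$ of the base change of $\bigotimes_k\Pol_{m_k}$ to $R$. By Newton's formula, $w=(-1)^{N-1}N\sum_ke_N^{(k)}$. This is nonzero unless $Z=\emptyset$, in which case $L=\C_D$.

On a simple module, the $j$th elementary function of a window acts by a scalar. If the module is stable, this scalar is zero for $N\nmid j$. In particular $N$ divides every $m_k$. Hence every stable simple module is a fibre of a standard family.

\subsection{Standard families for $q\ne0$}\label{nonzero}

We first recall the classification of simple modules. For $a\in K^\times$, the {\sl segment} $[a;k)$ is the character $T_i\mapsto q$, $x_j\mapsto aq^{j-1}$ of $A_k$. A multiset of segments ${\bf m}$ gives an induced module $M({\bf m})$, whose class does not depend on the order of the segments. If $q$ has finite order $e\ge2$, then ${\bf m}$ is {\sl aperiodic} when it contains no complete set $\{[q^ja;k):j\in\Z/e\}$. For the other values of $q$, every ${\bf m}$ is called aperiodic. We use two known results.
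\begin{itemize}
\item[(Z1)] The simple modules on which the $x_i$ are invertible are indexed by the aperiodic multisegments. For each central character, the matrix of their multiplicities in the aperiodic $M({\bf m})$ is unitriangular. See \cite{Ze,Ar} and \cite[Sec.~2.2]{LTV}; for $q=1$ this is Young's rule.
\item[(Z2)] For $q\ne1$, the formal characters of these simple modules, that is, the classes of their restrictions to $\Pol_n$, are linearly independent \cite{Ar,Gr}.
\end{itemize}

The element $\tau_i=(x_i-x_{i+1})T_i-(1-q)x_{i+1}$ satisfies $\tau_if=(s_if)\tau_i$ and $\tau_i^2=(x_{i+1}-qx_i)(x_i-qx_{i+1})$. So it interchanges a zero and a nonzero eigenvalue bijectively on generalized weight spaces. Taking the weights in which the zeros come first is therefore inverse to induction. Thus the simple $A_n\otimes K$-modules are, without repetition, the $\Ind(V\otimes S)$, where $V$ is a simple $H_r$-module and $S$ is as in (Z1).

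Put $Q=q^N$ and $[k]=1+Q+\cdots+Q^{k-1}$. The next construction deforms the orbit method of Garsia and Procesi \cite{GP}. At $q=1$, formula (b) is essentially the plethystic formula of \cite{LLT1}.

\begin{lemma}\label{Lk}
For $k\ge1$ there is a family $L_k$ for $A_{Nk}$ over $\C[z]$, $\deg z=N$, with the following properties, where $\ell_k(b)=[L_k(b)]\in\Gamma_{Nk}(K)$.
\begin{itemize}
\item[(a)] We have $w=N[k]z$.
\item[(b)] The class $[L_k/zL_k]_\zeta$ is the image in $\G$ of the plethysm $p_N\circ h_k$.
\item[(c)] For $a\in K^\times$, the module $L_k(a^N)$ has the same composition factors as $M\big(\sum_{j\in\Z/N}[\zeta^ja;k)\big)$.
\item[(d)] For $b\in K^\times$, the restriction of $\ell_k(b)$ to $A_N^{\otimes k}$ is
$$\ell_1(b)\otimes\ell_1(Qb)\otimes\cdots\otimes\ell_1(Q^{k-1}b).$$
\end{itemize}
\end{lemma}

\begin{proof}
Replace $q$ by an indeterminate $u$, and let $\OO=\C[u^{\pm1}]$. Let $Y\subset\OO^{Nk}$ be the set of shuffles of the $N$ words $(\zeta^j,\zeta^ju,\ldots,\zeta^ju^{k-1})$. For $y\in Y$, Eq.~(\ref{DL}) reads
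\begin{equation}\label{points}
(T_if)(ay)=uf(ay)+\frac{y_{i+1}-uy_i}{y_i-y_{i+1}}\big(f(ay)-f(as_iy)\big),
\end{equation}
and either $s_iy\in Y$ or $y_{i+1}=uy_i$. So the polynomials $f\in\OO[x,z]$ such that $f(ay,a^N)=0$, for all $y\in Y$ and identically in $a$, form a graded submodule. The quotient is finite and torsion-free over $\OO[z]$. Its double dual ${\bf L}$ is projective, since $\OO[z]$ is regular of dimension two. Being graded, it is free. We set $L_k={\bf L}/(u-q){\bf L}$.

A symmetric polynomial acts by its common value on the points $ay$, which lies in $\OO[z]$. In particular $e_{Nk}$ acts by a unit times $z^k$. Thus $L_k$ is a family, and (a) holds.

Over $K(u)$, the fibre of ${\bf L}$ at $z=a^N$ is the space of functions on $aY$, with the action (\ref{points}) and $(\gamma f)(ay)=f(\zeta ay)$. The traces of $x^\alpha T_w\gamma^j$ on the fibres of ${\bf L}$ are Laurent polynomials in $u$. We may therefore compute them on this space, and then set $u=q$.

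The function space is a simple module. Indeed, its weights are distinct, and $Y$ is connected by exchanges of letters from different words, for which the fraction in Eq.~(\ref{points}) is nonzero. The indicator function of the concatenation of the $N$ words affords the tensor product of the segments $[\zeta^ja;k)$. Comparing dimensions, we see that the function space is the induced module. This gives (c).

As an $A_N^{\otimes k}$-module, the function space splits according to the sets of letters in the $k$ consecutive blocks of $N$ positions. The operator $\gamma$ permutes the summands. It fixes only the one in which the $j$th block consists of the $j$th letters of the words. This summand is the tensor product of the function spaces for $k=1$ at $a,au,\ldots,au^{k-1}$, which gives (d).

The homogeneous components of ${\bf L}/z{\bf L}$ are free over $\OO$, so it suffices to prove (b) at $u=1$. The trace of $T_w\gamma$ is homogeneous of degree $0$ in $z$, so we may take $a=1$. At $u=1$, Eq.~(\ref{points}) becomes the permutation representation on words containing each of $N$ letters $k$ times, and $\gamma$ permutes the letters cyclically. The Frobenius characteristic of $w\mapsto\tr(w\gamma)$ is then $p_N\circ h_k$.
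\end{proof}

The standard families for $q\ne0$ are the
\begin{equation}\label{standard}
\Ind(V\otimes L_{k_1}\otimes\cdots\otimes L_{k_s}),\qquad w=N\sum_j[k_j]z_j,
\end{equation}
where $V$ is a simple $H_r$-module and $r,s\ge0$.

A unitriangular matrix determines the bijection between its rows and its columns, so the labelling in (Z1) commutes with $\gamma$. The label of a stable simple module is therefore a pair $(V,{\bf m})$, with ${\bf m}$ aperiodic and a union of orbits $\sum_j[\zeta^ja;k)$. By (c), some fibre of a standard family has the same composition factors as $\Ind(V\otimes M({\bf m}))$. These fibres have a triangular matrix on the stable simple modules, with roots of unity on the diagonal. Hence they form a basis of $\Gamma_n(K)$. Together with the case $q=0$, this proves the following.

\begin{proposition}\label{span}
For every $q$, the fibres of the standard families span $\Gamma_n(K)$.\qed
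\end{proposition}

When $[k]=0$, the element $W$ vanishes on the whole family $L_k$. We shall then need one more relation.

\begin{lemma}\label{cyclic}
Suppose that $[k]=0$, that is, $Q\ne1$ and $Q^k=1$. A nonempty set $C\subseteq\Z/k$ cuts $\Z/k$ into arcs. Let $k_c$ be the length of the arc starting at $c\in C$. Then, for the induction product,
$$\sum_{C\ne\emptyset}(-1)^{|C|}\prod_{c\in C}\ell_{k_c}(Q^c)=0\qquad\text{in }\Gamma_{Nk}(\C).$$
\end{lemma}

\begin{proof}
Let $\Gamma^\circ_n\subseteq\Gamma_n(\C)$ be the part on which the $x_i$ are invertible. The basis just found shows that $\Gamma_n^\circ=0$ unless $N\mid n$. It also shows that $\Gamma^\circ_{Nk}$ has a basis of products $\prod_j\ell_{k_j}(b_j)$, where $\sum_j[b_j;k_j)$ runs over the multisegments of size $k$ which are aperiodic for the parameter $Q$. In particular, the $\ell_1(b)$ form a basis of $\Gamma_N^\circ$.

Restriction to $A_N^{\otimes k}$ thus maps $\Gamma^\circ_{Nk}$ to the span of the words of length $k$ on $\C^\times$. It sends products to shuffle products. Indeed, the Mackey filtration respects the grading, and the terms which split a block of size $N$ have class zero. By Lemma~\ref{Lk}(d), our basis is sent to the formal characters of the aperiodic induced modules of $A_k(Q)$. By (Z1) and (Z2), restriction is injective.

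The term indexed by $C$ restricts to a sum over the linear orderings of $\Z/k$ in which $c-1$ precedes $c$ for all $c\notin C$. Given an ordering, let $C_0$ be the set of those $c$ which precede $c-1$. Since $k\ge2$, it is a nonempty proper subset of $\Z/k$. The ordering therefore has total coefficient $\sum_{C\supseteq C_0}(-1)^{|C|}=0$.
\end{proof}

\section{The Grothendieck rings}

\subsection{Generators}

The following argument is modelled on the concentration theorem of equivariant $K$-theory \cite{Th}.

\begin{lemma}\label{conc}
The space $\tG_n$ is spanned by the classes of the standard families for which $w=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{linear}, it is enough to express the class of every graded $B_n$-module $M$ in terms of classes $[L\otimes_RF]$, with $L$ standard. We use induction on the dimension of the support of $M$ over $\Lambda_n$. After filtering $M$, we may assume that it is a torsion-free module over $\Delta=\Lambda_n/\mathfrak p$, for a homogeneous prime $\mathfrak p$ containing $W$.

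If $\Delta=\C$, then $M$ is filtered by shifts of simple $H_n$-modules, and these are standard families. If $\Delta$ contains a nonzero homogeneous element $f$ whose degree $d$ is not divisible by $N$, then $(1-\zeta^d)[M]=[M/fM]$, and the induction hypothesis applies.

In the remaining case, invert the nonzero homogeneous elements of $\Delta$. We obtain $E=\kappa[y^{\pm1}]$, where $\kappa$ is a field and $\deg y=Nr$ for some $r\ge1$. Let $K$ be an algebraic closure of $\kappa$, and let $\bar E=K[v^{\pm1}]$ with $v^r=y$. Setting $v=1$ identifies graded $A_n\otimes_{\Lambda_n}\bar E$-modules with $\Z/N$-graded $A_n\otimes_{\Lambda_n}K$-modules. It also identifies the graded homomorphisms $R\to\bar E$ with the $K$-points of $R$. Apply Proposition~\ref{span}, keeping only the fibres with the given central character. We get, at $t=\zeta$,
$$[M\otimes_\Delta\bar E]=\sum_jc_j\,[L^{(j)}\otimes_{R_j}\bar E],$$
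for some standard families $L^{(j)}$ and graded $\Lambda_n$-algebra maps $R_j\to\bar E$.

This relation involves finitely many exact sequences. So it holds over $E'=\kappa'[v^{\pm1}]$ for some finite extension $\kappa'$ of $\kappa$. Now restrict scalars to $E$. As all degrees in $E'$ are divisible by $N$, the left-hand side becomes $[E':E]\,[M\otimes_\Delta E]$. Choose finitely generated graded $R_j$-submodules $F_j\subseteq E'$ which span $E'$ over $E$. They are finite over $\Delta$, and killed by $W$. The class
$$[E':E]\,[M]-\sum_jc_j\,[L^{(j)}\otimes_{R_j}F_j]$$
in the Grothendieck group of graded $A_n/\mathfrak pA_n$-modules, at $t=\zeta$, vanishes after localization to $E$. By the localization sequence it is a combination of classes of $\Delta$-torsion modules. These have smaller support.
\end{proof}

\begin{proposition}\label{onto}
The map $\varphi$ is surjective.
\end{proposition}

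\begin{proof}
For $q=0$, the standard families with $w=0$ are the modules $\C_D$, and we are done. For $q\ne0$, Eq.~(\ref{standard}) shows that they are products of an $H_r$-module and of modules $L_k$ with $[k]=0$. Since $\varphi(\G)$ is a subalgebra, it suffices to prove that it contains these $[L_k]$.

For $C$ as in Lemma~\ref{cyclic}, let $L_C$ be obtained from the family $\Ind\big(\bigotimes_{c\in C}L_{k_c}\big)$ by the specialization $z_c\mapsto Q^cz$. On all the $L_C$, the ring $\Lambda_{Nk}$ acts through the same map to $\C[z]$ as on $L_k$. In particular $W$ acts by zero. Lemma~\ref{cyclic} says that $\sum_C(-1)^{|C|}[L_C]$ vanishes once $z$ is inverted. By the localization sequence, this sum is a combination of classes of finite dimensional modules, so it lies in $\varphi(\G)$.

If $|C|\ge2$, then $[L_C]=0$ in $\tG$. This follows from Lemma~\ref{linear} when the induced family has $w\ne0$. When $w=0$, the Koszul resolution of $\C[z]$ gives a factor $(1-\zeta^N)^{|C|-1}=0$. If $|C|=1$, then $L_C\simeq L_k$ as an $A_{Nk}$-module. Hence $k[L_k]\in\varphi(\G)$.
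\end{proof}

\subsection{Relations}

Let $\J\subseteq\G$ be the span of the classes $[L/WL]_\zeta$, where $L$ is a graded $A_n$-module on which $W$ is injective with finite dimensional cokernel. It is an ideal of $\G$.

\begin{proposition}\label{kernel}
We have $\J=\ker\varphi=\ker\theta_\zeta$.
\end{proposition}

\begin{proof}
By definition $\J\subseteq\ker\varphi$, and $\ker\varphi\subseteq\ker\theta_\zeta$ by Proposition~\ref{char}.

Let $q\ne0$. Then $\ker\theta_\zeta$ is generated by the images of the $p_{Nk}$. We show by induction on $k$ that they lie in $\J$. If $[k]=0$, the order $e\ge2$ of $q$ divides $Nk$, so $p_{Nk}=0$ in $\G$. If $[k]\ne0$, then $\J$ contains $p_N\circ h_k$ by Lemma~\ref{Lk}. This function is congruent to $p_{Nk}/k$ modulo the $p_{Nj}$ with $j<k$.

Let $q=0$. By Lemma~\ref{eta}, the coinvariant algebra $\Pol_N/(e_1,\ldots,e_N)$ has graded class
$$\prod_{j=1}^N(1-t^j)\sum_{\lambda\vdash N}\frac{p_\lambda}{z_\lambda\prod_i(1-t^{\lambda_i})}.$$
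At $t=\zeta$ only $\lambda=(N)$ contributes, and the value is $p_N=\sum_J(-1)^{|J|}F_J$. For a standard family with the single window $[r+1,r+N]$, the module $L/WL$ is the pullback of this coinvariant algebra. Hence
\begin{equation}\label{cube}
\sum_{J\subseteq[r+1,r+N-1]}(-1)^{|J|}F_{D\cup J}\in\J
\end{equation}
whenever $r+N\le n$, $r\in D\cup\{0\}$ and $D\cap[r+1,r+N]=\emptyset$.

If a set $D'$ is not admissible, choose $[r,r+N-1]\subseteq D'\cup\{0\}$ with $r+N\notin D'$. Then Eq.~(\ref{cube}) expresses $F_{D'}$ modulo $\J$ in terms of smaller sets. So the codimension of $\J$ in $QSym_n$ is at most the number of admissible sets. By Eq.~(\ref{hilb}), this is the codimension of $\ker\theta_\zeta$.
\end{proof}

The fact that $\theta_\zeta$ annihilates the sums (\ref{cube}) was proved by Grinberg and Vassilieva \cite{GV}, by a direct computation. The proof above realizes each of their relations by a module.

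\subsection{The main theorem}

\begin{theorem}\label{main}
Let $N\ge2$ and $q\in\C$. Induction and restriction make $\tG$ a graded Hopf algebra, and there are isomorphisms of graded Hopf algebras
$$\G/\ker\theta_\zeta\ \xrightarrow{\ \varphi\ }\ \tG\ \xrightarrow{\ \ch\ }\ \theta_\zeta(\G),$$
whose composite is $\theta_\zeta$. Explicitly,
$$\tG\simeq\begin{cases}
\Sym(N)^*&\text{if $q=0$,}\\
\C[\,p_k: N\nmid k,\ e\nmid k\,]&\text{if $q$ has finite order $e\ge2$,}\\
\C[\,p_k: N\nmid k\,]&\text{otherwise.}
\end{cases}$$
For $q=0$, the classes of the modules $\C_D$ with $D$ admissible form a basis of $\tG$, and $\ch(\C_D)=\theta_\zeta(F_D)$.
\end{theorem}

\begin{proof}
Propositions~\ref{char}, \ref{onto} and \ref{kernel} give isomorphisms of algebras. The proof of Proposition~\ref{kernel} gives the basis.

For the coproduct, we check that the outer tensor product $\tG_m\otimes\tG_n\to\tG_{m,n}$ is bijective. The proof of Lemma~\ref{conc} applies to $A_m\otimes A_n$, using tensor products of standard families. Such a product has $w=0$ only if both factors do, so the map is onto. Proposition~\ref{char} also applies to $A_m\otimes A_n$. The composite of our map with the characteristic is $\ch\otimes\ch$, which is injective.

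Restriction thus defines a coproduct on $\tG$, and $\varphi$ respects it. Since $\ker\theta_\zeta$ is a Hopf ideal, the theorem follows.
\end{proof}

For example, let $q=0$, $N=3$ and $n=4$. Then $\tG_4$ has dimension $6$. It is generated by the eight classes $[\C_D]$, subject to
\begin{align*}
[\C_\emptyset]+[\C_{\{1,2\}}]&=[\C_{\{1\}}]+[\C_{\{2\}}],\\
[\C_{\{1\}}]+[\C_{\{1,2,3\}}]&=[\C_{\{1,2\}}]+[\C_{\{1,3\}}].
\end{align*}

For $q=\zeta$ the map $\theta_\zeta$ is injective on $\G$. In that case $\varphi$ identifies $\tG$ with the Grothendieck ring of the $H_n(\zeta)$. This ring and $\Sym(N)^*$ thus come from one family of categories, at two values of $q$.

\subsection{Matrix factorizations}

A {\sl matrix factorization} $E$ of $W$ is a pair of graded projective $A_n$-modules with maps $d\colon E_1\to E_0$ and $d'\colon E_0\to E_1$, of degrees $0$ and $N$, whose two composites are multiplication by $W$. Its characteristic is
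$$\ch(E)=[H_n\otimes_{A_n}E_0]_\zeta-[H_n\otimes_{A_n}E_1]_\zeta\in\K .$$

\begin{theorem}\label{mf}
For every $q$, the characteristics of matrix factorizations span $\theta_\zeta(\K)$, the graded dual of $\tG$. In particular, at $q=0$ they span the higher order peak algebra $\Sym(N)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{kernel}, $\theta_\zeta(\K)$ is the orthogonal of $\J$. Let $L$ be as in the definition of $\J$, and put $U_i=E_i^{\rm op}\otimes_{A_n}L$. Then $W$ is injective on $U_i$. If $du=Wu'$, then $Wu=Wd'u'$, so $u=d'u'$. The same holds with $d$ and $d'$ exchanged. Thus the $2$-periodic complex formed by the $U_i/WU_i$ is exact.

Its terms are finite dimensional and its differentials preserve degrees modulo $N$. So the two graded dimensions agree at $t=\zeta$. Since $E_i\simeq A_n\otimes_{H_n}(H_n\otimes_{A_n}E_i)$, this says that $\<\ch(E),[L/WL]_\zeta\>=0$. Hence $\ch(E)\in\theta_\zeta(\K)$.

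Conversely, suppose that a graded $B_n$-module $M$ has a finite projective resolution $F_\bullet$ over $A_n$, and put
$$c_t(M)=\sum_i(-1)^i[H_n\otimes_{A_n}F_i]_t\in\K[t^{\pm1}].$$
A projective $H_n$-module $P$ has such a resolution, by the Koszul complex of $H_n=A_n\otimes_{\Pol_n}\C$. Lemma~\ref{eta} gives $c_t(P)=\theta_t[P]$.

Replace $M$ by the kernel of $F_0/WF_0\to M$. This changes the sign of $c_\zeta(M)$, and it lowers the projective dimension over $A_n$ if that exceeds $1$. Starting from $P$, we reach a $B_n$-module with a resolution $0\to E_1\to E_0$. As $WE_0\subseteq E_1$, this is a matrix factorization. Its characteristic is $\pm\theta_\zeta[P]$.
\end{proof}

\section{Spin representations of higher order}

\subsection{Hecke-Clifford algebras}

Let $N=2$. The superalgebra $HCl_n(q)$ is generated by $H_n$ and odd anticommuting elements $c_1,\ldots,c_n$ of square $-1$. The generator $T_i$ commutes with $c_j$ for $j\ne i,i+1$, and
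$$T_ic_i=c_{i+1}T_i,\qquad (T_i+1-q)c_{i+1}=c_i(T_i+1-q).$$
Let $V=V_0\oplus V_1$ be a supermodule, and let the generators act on $V^*$ by their transposes. For $v\in V^*$, Eq.~(\ref{cross}) gives, in $A_n\otimes_{H_n}V^*$,
$$T_ix_i\otimes c_iv+T_ix_{i+1}\otimes c_{i+1}v=x_i\otimes c_iT_iv+x_{i+1}\otimes c_{i+1}T_iv .$$
So $d(a\otimes v)=\sum_jax_j\otimes c_jv$ is well defined, and $d^2=-W$. The cokernel $M_V$ of
$$d\colon A_n\otimes_{H_n}V_1^*\<1\>\longrightarrow A_n\otimes_{H_n}V_0^*$$
is a graded $B_n$-module, and $V\mapsto M_V$ is exact. We have $\ch_t(M_V)=[V_0]-t[V_1]$, so that $\ch(M_V)=[\Res_{H_n}V]$.

At $q=0$ this is the characteristic used in \cite{BHT}, where it is shown to send the simple supermodules to a basis of Stembridge's algebra. By Theorem~\ref{main}, $V\mapsto[M_V]$ therefore identifies the complexified Grothendieck ring of the $HCl_n(0)$ with $\tG$.

\subsection{Hall-Littlewood basis}

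Let now $q=1$, let $N$ be arbitrary, and let $n\ge1$. Then $\D_n$ is the $\SG_n$-equivariant graded singularity category of the Fermat polynomial. For a partition $\lambda$ of $n$ with multiplicities $m_k$, put
$$R_\lambda=\bigotimes_k\Lambda_{m_k},\qquad w_\lambda=\sum_k k\,p_N^{(k)}\in R_\lambda .$$
Let $\D_\lambda$ be the graded singularity category of $\bar R_\lambda=R_\lambda/(w_\lambda)$. Recall that $\lambda$ is {\sl $N$-regular} if all $m_k<N$.

We use a theorem of Polishchuk and Van den Bergh \cite[Thm.~B]{PV}, which builds on work of Kato \cite{Ka}. It provides graded $A_n\otimes R_\lambda$-modules $X_\lambda$, free of finite rank over $R_\lambda$, on which $W$ acts as $w_\lambda$. The functors $X_\lambda\otimes_{R_\lambda}-$ are fully faithful on bounded derived categories. Their images, in any total order refining dominance, form a semiorthogonal decomposition of $D^b(A_n\text{-mod})$. The fibre of $X_\lambda$ at the origin is the Garsia-Procesi ring. Its graded characteristic is $t^{n(\lambda)}Q'_\lambda(X;t^{-1})$ \cite{GP}, where $Q'_\lambda(X;t)=Q_\lambda(X/(1-t);t)$. We twist all the $X_\lambda$ by the sign character.

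Lim and Polishchuk \cite{LP} restrict this decomposition to smooth invariant divisors. Here we restrict it to the singular divisor $W=0$ and pass to singularity categories.

\begin{theorem}\label{HL}
For $q=1$, the category $\D_n$ has a semiorthogonal decomposition whose pieces are the $\D_\lambda$, where $\lambda$ runs over the $N$-regular partitions of $n$. For such $\lambda$, the polynomial $w_\lambda$ has an isolated singularity, with Milnor number $\prod_k\binom{N-1}{m_k}$. The image in $\D_n$ of the residue field of $\bar R_\lambda$ has characteristic
$$(-1)^n\zeta^{\,n+n(\lambda)}\,Q_\lambda(X;\zeta^{-1}),$$
and the classes of these objects form a basis of $\tG_n$.
\end{theorem}

\begin{proof}
Let $\bar X_\lambda=X_\lambda/WX_\lambda=B_n\otimes^{\bf L}_{A_n}X_\lambda$. It is free over $\bar R_\lambda$ and perfect over $B_n$. So $\Psi_\lambda=\bar X_\lambda\otimes_{\bar R_\lambda}-$ is exact and preserves perfect complexes. On graded bounded derived categories it has the right adjoint
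$$\Psi_\lambda^!=\RHom_{B_n}(\bar X_\lambda,-)=\RHom_{A_n}(X_\lambda,-).$$
By \cite{PV}, the unit ${\rm id}\to\Psi^!_\lambda\Psi_\lambda$ is an isomorphism, $\Psi^!_\lambda\Psi_\mu=0$ when $\lambda$ comes after $\mu$, and no nonzero object is killed by all the $\Psi_\lambda^!$. Hence the $\Psi_\lambda$ give a semiorthogonal decomposition of $D^b({\rm gr}\,B_n)$.

Since $\Psi_\lambda$ is exact, $\Psi_\lambda^!$ preserves finite injective dimension. The rings $B_n$ and $\bar R_\lambda$ are Gorenstein, so $\Psi_\lambda^!$ preserves perfect complexes. The adjunctions, and with them the decomposition, therefore descend to the singularity categories.

If some $m_k\ge N$, then $w_\lambda$ contains the variable $e_N^{(k)}$ linearly. So $\bar R_\lambda$ is regular and $\D_\lambda=0$. For $m<N$, the formula $\partial p_N/\partial e_j=(-1)^{j-1}Nh_{N-j}$ shows that the Jacobian ring of $p_N\in\Lambda_m$ is $\Lambda_m/(h_{N-m},\ldots,h_{N-1})$. This is the cohomology ring of the Grassmannian of $m$-planes in $\C^{N-1}$, which gives the Milnor number.

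Finally, $\Psi_\lambda(\C)$ is the fibre of $X_\lambda$ at the origin. Its characteristic follows from Proposition~\ref{char} and the identity $(1-t)X=-t(1-t^{-1})X$. The $Q_\lambda(X;\zeta^{-1})$ with $\lambda$ $N$-regular form a basis of $\C[\,p_k:N\nmid k\,]$ \cite[III.7, Ex.~7]{Mcd}. The last assertion now follows from Theorem~\ref{main}.
\end{proof}

For $N=2$ the pieces are indexed by the strict partitions, $w_\lambda$ is the quadratic form $\sum_i\lambda_iy_i^2$, and the characteristics are Schur's $Q$-functions up to sign. In this case the link between Springer representations and spin characters was found, by means of a Dirac index, by Ciubotaru and He \cite{CH}. For general $N$, each $N$-regular partition carries an isolated singularity in place of a quadratic form.

\begin{thebibliography}{99}
\footnotesize

\bibitem{ANT} M. Aguiar, J.-C. Novelli and J.-Y. Thibon, {\it Unital versions of the higher order peak algebras}, arXiv:0810.4634.

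\bibitem{Ar} S. Ariki, {\it On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. {\bf 36} (1996), 789--808.

\bibitem{BHT} N. Bergeron, F. Hivert and J.-Y. Thibon, {\it The peak algebra and the Hecke-Clifford algebras at $q=0$}, J. Combin. Theory Ser. A {\bf 107} (2004), 1--19.

\bibitem{BEH} R.-O. Buchweitz, D. Eisenbud and J. Herzog, {\it Cohen-Macaulay modules on quadrics}, Lecture Notes in Math. {\bf 1273} (1987), 58--116.

\bibitem{CH} D. Ciubotaru and X. He, {\it Green polynomials of Weyl groups, elliptic pairings, and the extended Dirac index}, Adv. Math. {\bf 283} (2015), 1--50.

\bibitem{EP} A. Efimov and L. Positselski, {\it Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory {\bf 9} (2015), 1159--1292.

\bibitem{GP} A. Garsia and C. Procesi, {\it On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. {\bf 94} (1992), 82--138.

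\bibitem{GV} D. Grinberg and E. Vassilieva, {\it The algebra of extended peaks}, arXiv:2301.00309.

\bibitem{Gr} I. Grojnowski, {\it Affine $\mathfrak{sl}_p$ controls the representation theory of the symmetric group and related Hecke algebras}, arXiv:math/9907129.

\bibitem{Ka} S. Kato, {\it A homological study of Green polynomials}, arXiv:1111.4640.

\bibitem{NCSF2} D. Krob, B. Leclerc and J.-Y. Thibon, {\it Noncommutative symmetric functions II: Transformations of alphabets}, Internat. J. Algebra Comput. {\bf 7} (1997), 181--264.

\bibitem{NCSF4} D. Krob and J.-Y. Thibon, {\it Noncommutative symmetric functions IV: Quantum linear groups and Hecke algebras at $q=0$}, J. Algebraic Combin. {\bf 6} (1997), 339--376.

\bibitem{KT} D. Krob and J.-Y. Thibon, {\it Higher order peak algebras}, Ann. Comb. {\bf 9} (2005), 411--430.

\bibitem{LLT1} A. Lascoux, B. Leclerc and J.-Y. Thibon, {\it Green polynomials and Hall-Littlewood functions at roots of unity}, European J. Combin. {\bf 15} (1994), 173--180.

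\bibitem{LLT2} A. Lascoux, B. Leclerc and J.-Y. Thibon, {\it Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. {\bf 181} (1996), 205--263.

\bibitem{LTV} B. Leclerc, J.-Y. Thibon and E. Vasserot, {\it Zelevinsky's involution at roots of unity}, J. Reine Angew. Math. {\bf 513} (1999), 33--51.

\bibitem{LP} B. Lim and A. Polishchuk, {\it Semiorthogonal decompositions of equivariant derived categories of invariant divisors}, arXiv:1709.10450.

\bibitem{Mcd} I. G. Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mo} A. O. Morris, {\it On an algebra of symmetric functions}, Quart. J. Math. Oxford {\bf 16} (1965), 53--64.

\bibitem{NST} J.-C. Novelli, F. Saliola and J.-Y. Thibon, {\it Representation theory of the higher order peak algebras}, arXiv:0906.5236.

\bibitem{Ol} G. Olshanski, {\it Quantized universal enveloping superalgebra of type $Q$ and a super-extension of the Hecke algebra}, Lett. Math. Phys. {\bf 24} (1992), 93--102.

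\bibitem{Or} D. Orlov, {\it Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. {\bf 270} (2009), 503--531.

\bibitem{PV} A. Polishchuk and M. Van den Bergh, {\it Semiorthogonal decompositions of the categories of equivariant coherent sheaves for some reflection groups}, J. Eur. Math. Soc. {\bf 21} (2019); arXiv:1503.04160.

\bibitem{St} J. Stembridge, {\it Enriched $P$-partitions}, Trans. Amer. Math. Soc. {\bf 349} (1997), 763--788.

\bibitem{Th} R. W. Thomason, {\it Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. {\bf 68} (1992), 447--462.

\bibitem{Ze} A. Zelevinsky, {\it Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 13} (1980), 165--210.

\end{thebibliography}

\end{document}
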